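\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dyncq}{\ensuremath{\mathsf{DynCQ}}}
\newcommand{\dynucq}{\ensuremath{\mathsf{DynUCQ}}}
\newcommand{\dynfo}{\ensuremath{\mathsf{DynFO}}}
\newcommand{\dynprop}{\ensuremath{\mathsf{DynPROP}}}
\newcommand{\splog}{\ensuremath{\mathsf{SpLog}}}
\newcommand{\SVars}[1]{\mathsf{SVars}(#1)}
\newcommand{\spn}[1]{[#1\rangle}
\newcommand{\spanner}[1]{\llbracket #1\rrbracket}
\newcommand{\rlang}{\mathcal{R}}
\newcommand{\clr}{\mathsf{clr}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\blank}{\square}
\newcommand{\rd}[2]{(#1{:}#2)}
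\newcommand{\test}[2]{[#1{=}#2]}
\newcommand{\nxt}[2]{\mathsf{next}_{#1}(#2)}
\newcommand{\Reach}{\mathsf{Reach}}
\newcommand{\Avoid}{\mathsf{Avoid}}
\newcommand{\Step}{\mathsf{Step}}
\newcommand{\Acc}{\mathsf{Acc}}

\title{Dynamic Complexity of Core Spanners: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Freydenberger and Thompson (ICDT~2020) proved that conjunctive queries suffice
to keep the result of a core spanner up to date while single letters of the
text change. In other words, core spanners are in \dyncq. We give a short and
self-contained proof of this theorem.

We translate the whole spanner into one automaton with $k$ one-way heads. A run
of this automaton reads the changed position at most $k$ times. Hence, every new
run consists of at most $k+1$ old runs and $k$ new steps, and a single
conjunctive query can say so. The proof needs no normal form for spanners, no
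separate program for string equality, and no use of $\dynucq=\dyncq$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Document spanners, due to Fagin, Kimelfeld, Reiss, and Vansummeren~\cite{FKRV},
are queries that turn a text into a table of intervals of that text. A
\emph{core spanner} first extracts such tables by regular expressions with
capture variables. It then combines them by union, join, projection, and a
selection that checks whether two intervals carry the same string.

Dynamic complexity~\cite{DST,PI} asks how much logic it takes to repair the
result of a query after a small change of the input, if auxiliary relations may
be stored and repaired along with it. First-order formulas give the class
\dynfo. Quantifier-free formulas, conjunctive queries, and unions of conjunctive
queries give \dynprop, \dyncq, and \dynucq, respectively. The main theorem of
Freydenberger and Thompson~\cite{FT} places all core spanners in \dyncq.

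We prove the same theorem, in the same setting, from one observation: a head
that only moves to the right reads each position at most once, and its start and
end points tell us which positions it has read. For an automaton with several
such heads, we can therefore tell from the endpoints of a run whether a change
affects it. If it does, we can cut the run into a bounded number of unaffected
pieces. This yields one update formula for reachability between configurations,
formula~\eqref{eq:update} below, which serves for insertions, deletions, and
replacements alike. Two short lemmas translate core spanners into these automata
and initialize the reachability relation. The only outside fact that we use is
the conversion of regular expressions into finite automata.

\subparagraph*{Related work}
The proof in~\cite{FT} maintains the successor relation on the letters of the
text, and then equality of non-overlapping subwords, the latter with nine
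subformulas for insertions and three for deletions. It continues through
non-erasing and erasing pattern languages to the logic \splog. It also imports
the equivalence of \splog\ and core spanners~\cite{Fre}, the \dynprop-program
for regular languages~\cite{GMS}, and the results $\dynprop\subseteq\dyncq$ and
$\dynucq=\dyncq$~\cite{ZS}. Thompson's thesis~\cite[Theorem~5.21]{Tho} has the
shortest earlier derivation that we know. It bypasses the logic by the
core-simplification lemma of~\cite{FKRV}, but still builds on separate programs
for regular spanners and for string equality, and on the results that convert
these to \dyncq. None of these ingredients is assumed here.

Several ideas in our proof have earlier sources. Gelade, Marquardt, and
Schwentick~\cite{GMS} maintain regular languages by cutting the run of a
one-head automaton at the changed position, and Lemma~\ref{lem:update} extends
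this to $k$ heads. Mu\~noz, Vortmeier, and Zeume~\cite{MVZ} follow an automaton
along several paths of an acyclic graph at once in order to maintain extended
conjunctive regular path queries. As noted in~\cite{FT}, their result leads to
the weaker bound \dynfo\ for core spanners. One-way automata whose heads can
sense each other are classical (see~\cite{HKM}), and Petersen~\cite{Pet} uses
them to simulate regular expressions with backreferences. Storing a disjunction
in a precomputed relation is an idea of Zeume and Schwentick~\cite{ZS}. Our
contribution is to combine these ideas so that one relation and one conjunctive
query account for the entire spanner.

\subparagraph*{Structure of the paper}
Section~\ref{sec:prelim} fixes the setting and the automaton model.
Section~\ref{sec:main} contains the whole proof of the main result
(Theorem~\ref{thm:main}). Section~\ref{sec:rel} extends it to other selections,
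and Section~\ref{sec:conc} discusses what the construction costs.

\section{Preliminaries}\label{sec:prelim}

Fix a finite alphabet $\Sigma$ of \emph{letters} and a \emph{blank}
$\blank\notin\Sigma$. We write $\varepsilon$ for the empty word and $[n]$ for
$\{1,\dots,n\}$. Up to notation, Sections~\ref{sec:spanners} and~\ref{sec:dyn}
describe the setting of~\cite{FT}.

\subsection{Document Spanners and Spanner Algebra}\label{sec:spanners}

A \emph{span} of $w=a_1\cdots a_\ell$ is a pair $\spn{i,j}$ with
$1\le i\le j\le \ell+1$, and its content is $w_{\spn{i,j}}:=a_i\cdots a_{j-1}$.
A \emph{spanner} $P$ has a finite set $\SVars{P}$ of variables. It assigns to
each $w\in\Sigma^*$ a set $P(w)$ of \emph{tuples}, which are maps from
$\SVars{P}$ to spans of~$w$.

A \emph{regex formula} $\alpha$ is a regular expression over $\Sigma$ that may
also use subexpressions $x\{\beta\}$, where $x$ is a variable. Reading
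$x\{\beta\}$ as ${\vdash_x}\,\beta\,{\dashv_x}$ for two new \emph{markers}
$\vdash_x$ and $\dashv_x$, we obtain a language $\rlang(\alpha)$ of
\emph{ref-words}~\cite{Sch,Fre}. As usual, $\alpha$ is required to be
\emph{functional}: every $r\in\rlang(\alpha)$ contains each marker of each
variable of $\alpha$ exactly once. Let $\clr(r)$ be $r$ without its markers, and
let $\mu^r(x):=\spn{i+1,j+1}$ if $r$ has $i$ letters before $\vdash_x$ and $j$
letters before $\dashv_x$. The spanner of $\alpha$ is given by
$\spanner{\alpha}(w):=\{\mu^r\mid r\in\rlang(\alpha),\ \clr(r)=w\}$.

\emph{Core spanners} are obtained from regex formulas by four operators. Union
$P_1\cup P_2$ (for equal sets of variables), natural join $P_1\bowtie P_2$, and
projection $\pi_YP$ act on the tables for each $w$ as in relational algebra. The
\emph{string equality selection} is
\[
\xi^=_{x,y}P(w):=\{\mu\in P(w)\mid w_{\mu(x)}=w_{\mu(y)}\}.
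\]
Equality of more than two variables is a sequence of such selections.
\emph{Generalized core spanners} may also use set difference.

\subsection{Dynamic Complexity}\label{sec:dyn}

A \emph{word-structure} $\W$ has the domain $D=[n+1]$, the order $<$, and the
constant $\$=n+1$. Each \emph{cell} $i\in[n]$ has a content
$\W(i)\in\Sigma\cup\{\blank\}$, recorded by one unary relation per letter. The
structure represents the word $w$ that remains when the blanks are erased from
$\W(1)\cdots\W(n)$.

Let $e_1<\dots<e_{|w|}$ be the cells that hold letters, and let
$e_{|w|+1}:=\$$. We \emph{encode} the span $\spn{i,j}$ of a variable $x$ by the
pair $(x^o,x^c):=(e_i,e_j)$. The \emph{spanner relation} $R^P$ consists of the
encodings of all tuples in $P(w)$, so its arity is $2|\SVars{P}|$.

\begin{example}\label{ex:struc}
If five cells hold $\blank\,\mathtt{b}\,\mathtt{a}\,\blank\,\mathtt{b}$, then
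$w=\mathtt{bab}$ and $(e_1,\dots,e_4)=(2,3,5,\$)$. For
$P=\spanner{\Sigma^*x\{\mathtt{b}\}\Sigma^*}$, we get $R^P=\{(2,3),(5,\$)\}$.
\end{example}

Initially, all cells are blank. An \emph{update} writes some
$a\in\Sigma\cup\{\blank\}$ into a cell $u$, whatever its old content was.
In~\cite{FT}, this is called $\mathsf{ins}_a(u)$ for $a\in\Sigma$ and
$\mathsf{reset}(u)$ for $a=\blank$.

A \emph{dynamic program} stores finitely many auxiliary relations over $D$. Each
of these relations $R$ has a first-order formula that defines its initial value,
and an \emph{update formula} $\phi^R_a(u;\vec x)$ for each
$a\in\Sigma\cup\{\blank\}$. When $a$ is written into $u$, the new value of $R$
is obtained by evaluating $\phi^R_a$ on the new word-structure and the old
auxiliary relations. No formula may depend on~$n$. The program \emph{maintains}
a relation that depends on $\W$ if one of its auxiliary relations agrees with it
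after every sequence of updates, and it maintains a spanner $P$ if it maintains
$R^P$. It is a \dynfo-program if the update formulas are first-order. It is a
\dyncq-program if they use only atoms, $\land$, and $\exists$.

We call a relation \emph{static} if it is first-order definable in $(D,<)$. A
\dyncq-program can use any static relation $S$: it initializes $S$ by its
definition and keeps it by $\phi^S_a(u;\vec x):=S(\vec x)$.

\subsection{Scanners}\label{sec:scan}

We use one-way multi-head automata that work directly on the cells of a
word-structure. For a finite set $H$ of \emph{heads}, each placed on an element
of $D$, there are two kinds of \emph{instructions}:
\begin{itemize}
\item A \emph{test} $\test{h}{t}$, with $h\in H$ and $t\in H\cup\{1,\$\}$, can
be executed if $h$ is at the position of~$t$. It moves no head.
\item A \emph{read} $\rd{h}{a}$, with $h\in H$ and $a\in\Sigma\cup\{\blank\}$,
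can be executed if $h$ is on a cell $u$ with $\W(u)=a$. It \emph{reads} $u$ and
moves $h$ to $u+1$.
\end{itemize}

\begin{definition}
A \emph{scanner} is a nondeterministic finite automaton whose transitions are
labeled with instructions or $\varepsilon$, and in which every transition with a
label $\rd{h}{\blank}$ is a self-loop. A \emph{configuration} $c$ consists of a
state and a position $c(h)\in D$ for each head $h$. A \emph{step} follows a
transition and executes its instruction, if it has one. A \emph{run} is a
sequence of zero or more consecutive steps. It is \emph{accepting} if it leads
from the initial state to a final state; the heads may start anywhere.
\end{definition}

We write scanners as regular expressions over instructions in which blanks are
read only by subexpressions $\rd{h}{\blank}^*$. Each of these becomes one state
with a self-loop. The usual constructions for union, concatenation, and star add
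only $\varepsilon$-transitions, so the result is a scanner. For $a\in\Sigma$, we
abbreviate
\[
\nxt{h}{a}:=\rd{h}{a}\,\rd{h}{\blank}^*.
\]
In Example~\ref{ex:struc}, for instance, $\nxt{h}{\mathtt{a}}$ can take $h$ from
$3$ to $4$ or to $5$. If $h$ is to read another letter afterwards, it has to
choose~$5$.

\begin{definition}
Let $P$ be a spanner, and let $M$ be a scanner that has \emph{output heads}
$x^o,x^c$ for all $x\in\SVars{P}$ and possibly further \emph{work heads}. Then
$M$ \emph{realizes} $P$ if no output head occurs in a read and, on every
word-structure, $R^P$ is the set of those placements of the output heads with
which $M$ has an accepting run.
\end{definition}

Thus, output heads never move and act as free variables, while the start
positions of the work heads are existentially quantified.

\section{Scanners and Core Spanners are in \dyncq}\label{sec:main}

We first translate core spanners into scanners. We then show how to initialize
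and how to update the reachability relation of a scanner.

\begin{lemma}\label{lem:compile}
Every core spanner is realized by a scanner.
\end{lemma}
\begin{proof}
We use induction on the expression for the spanner. Work heads are always
renamed so that they are fresh.

\emph{Regex formulas.} Obtain $\hat\alpha$ from $\alpha$ by replacing each letter
$a$ with $\nxt{h}{a}$, and each $x\{\beta\}$ with
$\test{h}{x^o}\,\hat\beta\,\test{h}{x^c}$. We claim that $\spanner{\alpha}$ is
realized by
\[
\test{h}{1}\ \rd{h}{\blank}^*\ \hat\alpha\ \test{h}{\$}.
\]
This scanner chooses some $r\in\rlang(\alpha)$, executes $\mathsf{next}_h$ for
each letter of $r$, and executes a test for each marker. If we disregard the
marker tests, $h$ can travel from $1$ to $\$$ in this way if and only if
$\clr(r)=w$. When it does so, a marker with $j$ letters before it is tested
while $h$ is at $e_{j+1}$. Indeed, either the following read is that of the
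$(j+1)$-st letter, or $j=|w|$ and $h$ does not move again before $\test{h}{\$}$.
Hence, all marker tests succeed if and only if the output heads encode~$\mu^r$.

\emph{Union, join, and projection.} Let $M_1,M_2$ realize $P_1,P_2$. Then
$M_1\lor M_2$ realizes $P_1\cup P_2$. The concatenation $M_1\cdot M_2$ realizes
$P_1\bowtie P_2$, because the two parts share only the output heads of their
common variables, these heads do not move, and distinct spans have distinct
encodings. To realize $\pi_YP_1$, take $M_1$ and regard the heads of the
variables outside $Y$ as work heads.

\emph{Selection.} If $M$ realizes $P$, then $\xi^=_{x,y}P$ is realized by
\[
M\cdot\test{g}{x^o}\,\test{h}{y^o}\,
\Bigl(\,\bigvee_{a\in\Sigma}\nxt{g}{a}\,\nxt{h}{a}\Bigr)^{*}\,
\test{g}{x^c}\,\test{h}{y^c}.
\]
Here, $M$ checks that the output heads encode some $\mu\in P(w)$. The rest asks
$g$ to read the cells $x^o,\dots,x^c-1$ and $h$ to read the cells
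$y^o,\dots,y^c-1$ so that both see the same sequence of letters. Each of the two
ranges is empty or begins with a letter, so this is possible if and only if
$w_{\mu(x)}=w_{\mu(y)}$.
\end{proof}

Now fix a scanner with $k$ heads. A word-structure without cells admits no
updates, so in the next two lemmas we assume $n\ge1$, that is, $1\neq\$$. We name
the states by distinct tuples from $\{1,\$\}^m$ for a suitable constant $m$. A
configuration is then a tuple in $D^{m+k}$, and in formulas, $c$ and $d$ stand
for tuples of $m+k$ variables. Let
\[
\Reach:=\{(c,d)\mid\text{there is a run from $c$ to $d$ on the current
word-structure}\}.
\]

\begin{lemma}\label{lem:init}
The initial value of $\Reach$ is first-order definable.
\end{lemma}
\begin{proof}
It suffices to show that, on all-blank structures, membership of $(c,d)$ in
$\Reach$ depends only on the \emph{order type} of $(1,\$,c,d)$, that is, on how
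its entries compare under $<$ and $=$. There are finitely many order types, and
each is first-order definable.

So let $(1,\$,c,d)$ over $D$ and $(1,\$,c',d')$ over $D'$ have the same order
type. Then the states agree, and some non-decreasing map $f\colon D\to D'$ sends
the first tuple to the second. Apply $f$ to all head positions in a run from $c$
to $d$. Tests still succeed, as $f$ preserves equalities, $1$, and $\$$. Every
read in the run is a self-loop $\rd{h}{\blank}$ that moves a head from some $i$
to $i+1$, and we replace it with $f(i+1)-f(i)$ repetitions of that loop. This
gives a run from $c'$ to~$d'$.
\end{proof}

\begin{lemma}\label{lem:update}
There is a \dyncq-program that maintains $\Reach$.
\end{lemma}
\begin{proof}
We initialize $\Reach$ by Lemma~\ref{lem:init}. The following relations, where
$a\in\Sigma\cup\{\blank\}$, do not refer to the contents of cells and are
static:
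\begin{itemize}
\item $\Avoid(u,c,d)$ holds if no head $h$ satisfies $c(h)\le u<d(h)$.
\item $\Step_a(u,c,d)$ holds if $c=d$, or if some transition $\rd{h}{a}$ leads
from the state of $c$ to the state of $d$, where $c(h)=u$, $d(h)=u+1$, and
$c(g)=d(g)$ for all heads $g\neq h$.
\end{itemize}
The update formula $\phi^{\Reach}_a(u;c_0,d_k)$ is the conjunctive query
\begin{equation}\label{eq:update}
\exists d_0,c_1,\dots,d_{k-1},c_k\colon\
\bigwedge_{i=0}^{k}\bigl(\Reach(c_i,d_i)\land\Avoid(u,c_i,d_i)\bigr)
\ \land\ \bigwedge_{i=1}^{k}\Step_a(u,d_{i-1},c_i).
\end{equation}

In any run from $c$ to $d$, each head $h$ reads exactly the cells
$c(h),\dots,d(h)-1$, once each. Hence, the run reads $u$ at most $k$ times, and
it never reads $u$ if and only if $\Avoid(u,c,d)$ holds.

Suppose that $a$ has just been written into $u$. The runs that never read $u$
are the same before and after this update. So $\Reach(c,d)\land\Avoid(u,c,d)$,
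with the old value of $\Reach$, says that the new structure has a run from $c$
to $d$ that never reads $u$. Moreover, $\Step_a(u,c,d)$ says that $c=d$ or that
the new structure has a step from $c$ to $d$ that reads $u$.

Therefore, witnesses for~\eqref{eq:update} combine into a run from $c_0$ to
$d_k$ on the new structure. Conversely, given such a run, we obtain witnesses by
cutting it before and after each of its $j\le k$ steps that read $u$, and by
setting $c_i$ and $d_i$ to its last configuration for all $i>j$.
\end{proof}

\begin{theorem}[Freydenberger and Thompson~\cite{FT}]\label{thm:main}
Every core spanner is maintained by a \dyncq-program.
\end{theorem}
\begin{proof}
Given a core spanner $P$, take a scanner from Lemma~\ref{lem:compile} and
maintain its relation $\Reach$ by Lemma~\ref{lem:update}. Let the static
relation $\Acc(\vec x,c,d)$ say that $c$ has the initial state, that $d$ has a
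final state, and that $\vec x$ lists the positions of the output heads in $c$.
As the scanner realizes $P$, the conjunctive query
\[
\phi^{R^P}_a(u;\vec x):=\exists c,d\colon\
\Acc(\vec x,c,d)\land\phi^{\Reach}_a(u;c,d)
\]
defines $R^P$ after each update. The initial value of $R^P$ is $\emptyset$ if
$P(\varepsilon)=\emptyset$, and $\{(\$,\dots,\$)\}$ otherwise. This also settles
the case $n=0$.
\end{proof}

The bound of~\cite{FT} for spanners with set difference follows as well.

\begin{corollary}
Every generalized core spanner is maintained by a \dynfo-program.
\end{corollary}
\begin{proof}
Given an expression for such a spanner $P$, use Theorem~\ref{thm:main} to
maintain each of its regex formulas and the core spanner
$E:=\xi^=_{x,y}\bigl(\spanner{\Sigma^*x\{\Sigma^*\}\Sigma^*}\bowtie
\spanner{\Sigma^*y\{\Sigma^*\}\Sigma^*}\bigr)$.
A selection is a conjunction with an $R^E$-atom, so $R^P$ has a first-order
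definition in terms of the maintained spanner relations. Substituting their
initialization and update formulas into this definition gives those of $R^P$.
\end{proof}

\section{Rational Relations in \dyncq}\label{sec:rel}

String equality entered the proof only through one scanner in
Lemma~\ref{lem:compile}, and other relations can take its place. For
$R\subseteq(\Sigma^*)^\ell$, the selection $\xi^R_{x_1,\dots,x_\ell}$ keeps the
tuples $\mu$ with $(w_{\mu(x_1)},\dots,w_{\mu(x_\ell)})\in R$. For a word $v$
over $[\ell]\times\Sigma$, let $v_i$ list the letters $a$ of the symbols $(i,a)$
in $v$, from left to right. The relation $R$ is \emph{rational} if
$R=\{(v_1,\dots,v_\ell)\mid v\text{ matches }\beta\}$ for some regular
expression $\beta$ over $[\ell]\times\Sigma$.

\begin{proposition}
Theorem~\ref{thm:main} remains true if spanners may use selections by arbitrary
rational relations.
\end{proposition}
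\begin{proof}
Let $\beta$ define $R$, and obtain $\hat\beta$ by replacing each $(i,a)$ with
$\nxt{h_i}{a}$, for fresh heads $h_1,\dots,h_\ell$. In the selection case of
Lemma~\ref{lem:compile}, use the scanner
\[
M\cdot\test{h_1}{x_1^o}\cdots\test{h_\ell}{x_\ell^o}\ \hat\beta\
\test{h_1}{x_1^c}\cdots\test{h_\ell}{x_\ell^c}.
\]
If the output heads encode $\mu$, the part after $M$ can be executed along a
word $v$ that matches $\beta$ if and only if $v_i=w_{\mu(x_i)}$ for all
$i\in[\ell]$. The rest of the proof applies to every scanner.
\end{proof}

\begin{example}
Equal length is defined by
$\bigl(\bigvee_{a,b\in\Sigma}(1,a)(2,b)\bigr)^*$, and the scattered subword
relation by $\bigl(\bigvee_{a\in\Sigma}((1,a)(2,a)\lor(2,a))\bigr)^*$. Both are
among the relations that Section~4 of~\cite{FT} handles one at a time, by
adapting the program for equal subwords.
\end{example}

\section{Conclusions}\label{sec:conc}

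Core spanners are in \dyncq\ because they can be evaluated by a fixed number of
heads that never move left. Apart from the output, our program has one relation
that changes, and its update formulas never inspect the text. Empty spans,
overlapping spans, and overwritten letters need no separate treatment.

The price is paid in the size of the stored data. The arity $2(m+k)$ of $\Reach$
grows with the spanner, and its tuples may contain blank cells, which the
$4$-ary equality relation of~\cite{FT} avoids. Like the \dyncq-bound
of~\cite{FT}, ours uses first-order initialization. We leave open how far the
arity can be lowered while all update formulas remain conjunctive.

\end{document}
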